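\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\oU}{\overline{U}}

\title{The exact connectivity threshold for bipartitions of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all sufficiently large $k$, the vertices of every strongly $(3k+1)$-connected tournament $T$ can be split into two classes $V_1,V_2$ for which $T[V_1]$, $T[V_2]$ and $T[V_1,V_2]$ are all strongly $k$-connected, and that $3k+1$ cannot be replaced by $3k$. Kim, K\"uhn and Osthus had asked for the order of magnitude of this threshold, and the best previous bound was $O(k^3\log k)$.
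\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partitions into two classes}
Hajnal~\cite{Haj} and Thomassen~\cite{Thom} showed that every graph of sufficiently high connectivity splits into two $k$-connected induced subgraphs. The corresponding statement for tournaments was proved by K\"uhn, Osthus and Townsend~\cite{KOT}. After further work by Kang and Kim~\cite{KK}, Gir\~ao and Letzter~\cite{GL} showed that strong $ckt$-connectivity forces a partition into $t$ strongly $k$-connected subtournaments, where $c$ is a large absolute constant.

Kim, K\"uhn and Osthus~\cite{KKO} discovered that in a tournament one can control the edges between the classes as well. For disjoint $A,B\subseteq V(T)$, let $T[A,B]$ be the digraph on $A\cup B$ formed by the edges of $T$ with one end in each set. Call a partition $V_1,\dots,V_t$ of $V(T)$ \emph{$k$-good} if all the digraphs $T[V_i]$ and $T[V_i,V_j]$ (for $i\ne j$) are strongly $k$-connected. Let $f_t(k)$ be the least $K$ such that every strongly $K$-connected tournament has a $k$-good partition into $t$ classes.

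Kim, K\"uhn and Osthus proved that $f_2(k)\le 10^9k^6\log(2k)$ and asked for the correct order of magnitude. To our knowledge, the best bound so far is $f_2(k)\le 10^7k(k+1)^2\log(2k)$, due to Qi, Yan and Zhou~\cite{QYZ}. We determine $f_2(k)$ exactly for all large $k$.

\begin{theorem}\label{thm:main}
There is an integer $k_0$ such that for all $k\ge k_0$, every strongly $(3k+1)$-connected tournament $T$ has a vertex partition $V_1,V_2$ for which $T[V_1]$, $T[V_2]$ and $T[V_1,V_2]$ are all strongly $k$-connected.
\end{theorem}

These three digraphs are edge-disjoint, and by counting the edges across a cut one might expect the answer to be $3k$. However, a parity obstruction shows that the extra $1$ is needed.

\begin{theorem}\label{thm:lower}
For all $t,k\ge 2$ we have $f_t(k)\ge \binom{t+1}{2}k+1$.
\end{theorem}

Thus $f_2(k)=3k+1$ for all large $k$. As $f_2$ is non-decreasing, we also have $f_2(k)=3k+O(1)$ for all $k$. Our $k_0$ is very large, and we do not know whether $f_2(k)=3k+1$ for every $k$.

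From~\cite{KKO}, which builds on~\cite{KLOP,KOT}, we take the idea of joining the vertices of smallest out-degree to those of smallest in-degree by monochromatic and alternating paths. As in~\cite{GL}, we use a system of paths with as few vertices as possible and distribute the other vertices at random. Unlike these papers, we use no dominating sets and discard none of the paths. Instead, we cut the paths into segments, colour the segments at random, and analyse the small cuts of the resulting digraphs directly.

\subsection{More classes and prescribed sizes}
For any fixed number of classes, Theorem~\ref{thm:lower} is asymptotically sharp.

\begin{theorem}\label{thm:many}
For every $t\ge 2$ and all sufficiently large $k$ we have $f_t(k)\le \binom{t+1}{2}k+k^{2/3}$.
\end{theorem}

The exact value of $f_t(k)$ for $t\ge3$ remains open. The theorem in~\cite{QYZ} also covers digraphs which are close to being semicomplete, and we do not consider these here. In addition, it allows one to prescribe the sizes of the two classes, provided that each is at least $|T|/20$. For tournaments, Theorem~\ref{thm:many} gives such control with a linear bound.

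\begin{corollary}\label{cor:sizes}
For all $t\ge2$ and $\varepsilon>0$ there is an integer $C$ such that the following holds for all $k\in\mathbb N$. Let $T$ be a strongly $Ck$-connected tournament on $n$ vertices, and let $n_1,\dots,n_t\ge\varepsilon n$ be integers with sum $n$. Then $T$ has a $k$-good partition $V_1,\dots,V_t$ with $|V_i|=n_i$ for all $i$.
\end{corollary}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and the other three results in Section~\ref{sec:rest}.

\section{Notation and tools}

We write $[t]:=\{1,\dots,t\}$. An \emph{interval} is a set $[a,b]:=\{a,\dots,b\}$ of consecutive integers. The edge $uv$ is directed from its \emph{tail} $u$ to its \emph{head} $v$. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$, and $d^+(v):=|N^+(v)|$. Paths are directed, and disjoint paths share no vertices. A digraph is \emph{strongly $k$-connected} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. In such a digraph all in- and out-degrees are at least $k$.

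We use the theorems of Menger and K\H{o}nig, and two standard inequalities. McDiarmid's inequality~\cite{McD} states that if $\xi$ is a function of independent random variables, and changing the $i$th variable changes $\xi$ by at most $c_i$, then
\[
\mathbb P(|\xi-\mathbb E\xi|\ge x)\le 2\exp\Big(-2x^2\Big/\sum_i c_i^2\Big).
\]
Chernoff's inequality states that if $\xi$ is a sum of independent indicator variables, then $\mathbb P(\xi\le \mathbb E\xi/2)\le \exp(-\mathbb E\xi/8)$.

The next fact holds because a tournament on $m$ vertices has average out-degree $(m-1)/2$.

\begin{proposition}\label{prop:few}
For every $s\ge0$, a tournament has at most $2s+1$ vertices of out-degree at most $s$, and at most $2s+1$ vertices of in-degree at most $s$.
\end{proposition}

\begin{proposition}\label{prop:disjoint}
Given $q$ families, each consisting of at least $q$ pairwise disjoint nonempty intervals, one can choose an interval from each family so that the chosen intervals are pairwise disjoint.
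\end{proposition}

\begin{proof}
Among all the intervals, choose one with the smallest right endpoint. Every interval meeting it contains this endpoint, so it meets at most one interval in each other family. Delete these intervals and the family just served, and apply induction.
\end{proof}

The following lemma arranges a tournament along a time axis. It is an instance of duality for minimum cost flows. Related orderings of minimal path systems were used by Chudnovsky, Scott and Seymour~\cite{CSS}.

\begin{lemma}\label{lem:time}
Let $X$ and $Y$ be disjoint sets of $K$ vertices each in a tournament $T$. Let $\mathcal P$ be a set of $K$ disjoint paths from $Y$ to $X$, chosen so that the set $U$ of vertices on these paths is as small as possible. Then there are integers $\omega$ and $0\le a_v<b_v\le\omega$ (for $v\in V(T)$) such that
\begin{itemize}
\item[(I1)] $a_v\le b_u$ for every edge $uv$ of $T$, with equality if $uv$ is an edge of a path in $\mathcal P$,
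\item[(I2)] $a_y=0$ for all $y\in Y$, and $b_x=\omega$ for all $x\in X$,
\item[(I3)] $b_v=a_v+1$ for all $v\notin U$.
\end{itemize}
In particular, if $b_u<a_v$ then $vu$ is an edge of $T$.
\end{lemma}

\begin{proof}
Form a network with an arc $v^-v^+$ of capacity $1$ and cost $1$ for each vertex $v$, and an arc $u^+v^-$ of infinite capacity and cost $0$ for each edge $uv$. Give each $y^-$ with $y\in Y$ supply $1$, and each $x^+$ with $x\in X$ demand $1$. Every integral flow yields $K$ disjoint paths from $Y$ to $X$, so $\mathcal P$ corresponds to an integral flow of minimum cost. Hence its residual network has no cycle of negative cost.

Let $a_v$ and $b_v$ be the minimum costs of a (possibly trivial) walk in the residual network ending at $v^-$ and at $v^+$, respectively. Then (I1) holds. Moreover, $b_v\ge a_v+1$ for $v\in U$, and $b_v\le a_v+1$ for $v\notin U$. Increase $b_v$ to $a_v+1$ for each $v\notin U$. Translate all the numbers so that the smallest is $0$, and let $\omega$ be the largest. Finally, decrease $a_y$ to $0$ for $y\in Y$ and increase $b_x$ to $\omega$ for $x\in X$. These changes preserve (I1).
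\end{proof}

Our last tool is a degree count.

\begin{lemma}\label{lem:count}
Let $d\ge K\ge1$ be integers and let $\beta,\sigma,\eta\ge0$. Let $T$ be a tournament in which every vertex has out-degree at least $K$, and all but at most $K$ vertices have out-degree at least $d$. Suppose that $\emptyset\ne R\subseteq Q\subseteq V(T)$, that $|Q\setminus R|=\beta K$ and $|Q|\le d+\sigma K$, and that each vertex of $R$ has at most $\eta K$ out-neighbours outside $Q$. Then
\[
|R|\ge 2(1-\beta-\eta)K\qquad\text{and}\qquad(\sigma+\eta)^2+2(\beta+\eta)\ge1.
\]
\end{lemma}

\begin{proof}
Put $\rho:=|R|/K$, $\beta':=\beta+\eta$ and $\sigma':=\sigma+\eta$. The sum of $d^+(v)$ over $v\in R$ is at most $(\rho^2/2+\rho\beta')K^2$ and at least $\rho K^2$. So $\rho\ge2(1-\beta')$. This is the first inequality, and it implies the second if $\rho\le1$. If $\rho>1$, the sum is at least $K^2+(\rho-1)Kd$, where $d\ge(\rho+\beta'-\sigma')K$. Hence
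\[
0\ge 1+(\rho-1)(\rho+\beta'-\sigma')-\frac{\rho^2}{2}-\rho\beta'
=\frac{(\rho-1-\sigma')^2}{2}+\frac{1-(\sigma')^2-2\beta'}{2},
\]
and the second inequality follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with an outline. Take $3k+1$ disjoint paths from the vertices of smallest out-degree to those of smallest in-degree. We would like $k$ of them to have colour $1$, another $k$ to have colour $2$, and the rest to alternate. The difficulty is that the neighbourhood of a vertex may lie on very few paths, and so miss a colour. We therefore break the paths into segments and colour these independently. Claims~\ref{cl:owner}--\ref{cl:ends} show that every small cut must then separate the beginnings of the paths from their ends. It remains to compensate for the breaks. Where there are many of them, the neighbourhoods which caused them also supply many short additional paths. Elsewhere we break only alternating paths, one at a time, and the single spare path makes up for this.

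Claims~\ref{cl:owner}--\ref{cl:windows} will also be used for Theorem~\ref{thm:many}. So for now fix any $t\ge2$, let $k$ be sufficiently large, and let $T$ be a strongly $K$-connected tournament on a vertex set $V$, where $K\ge\binom{t+1}{2}k$. In particular,
\begin{equation}\label{eq:tk}
tk\le 2K/3.
\end{equation}
Put
\[
\eta:=10^{-4}t^{-2},\qquad r:=200t^2/\eta,\qquad L:=(200t^2r+1)K.
\]
Implicit constants depend only on $t$. An event is \emph{very likely} if it fails with probability $\exp(-\Omega(K^{0.04}))$. So an intersection of $K^{O(1)}$ very likely events is very likely.

List the vertices in order of increasing out-degree. Let $Y$ consist of the first $K$ vertices and $X$ of the last $K$. These sets are disjoint since $|V|\ge2K+1$. By Menger's theorem there are $K$ disjoint paths from $Y$ to $X$. Let $\mathcal P$, $U$, $\omega$, $a_v$ and $b_v$ be as in Lemma~\ref{lem:time}, and put $\oU:=V\setminus U$. We call the elements of $[0,\omega]$ \emph{times}. On each $P\in\mathcal P$, the intervals $[a_v,b_v]$ cover $[0,\omega]$ in order, and consecutive ones share exactly an endpoint.

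This setting has a \emph{symmetry}: we may reverse all edges, exchange $X$ and $Y$, and replace each $[a_v,b_v]$ by $[\omega-b_v,\omega-a_v]$.

We first specify the vertices of $U$ on which the colours have to be well mixed. Let $F_0$ consist of $\min\{L,|U|\}$ vertices $u\in U$ with $b_u$ as small as possible. Let $V'$ be the set of all $v\in V$ which satisfy at least one of the following conditions:
\begin{itemize}
\item $d^+(v)\le L$;
\item $v\in\oU$ and $|N^+(v)\cap\oU|\le L$;
\item $v\in U$ and $F_0\not\subseteq N^+(v)$.
\end{itemize}
For $v\in V'$, let $F_v$ consist of $\min\{L,d^+(v)\}$ out-neighbours $u$ of $v$ with $a_u$ as small as possible. Put
\[
W^+:=U\cap\Big(F_0\cup\bigcup_{v\in V'}F_v\Big).
\]
Define $W^-$ in the same way after applying the symmetry, and let $W:=W^+\cup W^-$.

\begin{claim}\label{cl:owner}
We have $|V'|=O(K)$ and $|W|=O(K^2)$. Each $z\in W^+$ has an in-neighbour $w$ which has at most $2L$ out-neighbours $u\in U$ with $a_u\le a_z$.
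\end{claim}

\begin{proof}
Let $\theta:=\max\{b_u:u\in F_0\}$. Every $u\in U\setminus F_0$ has $b_u\ge\theta$, so at most $L+2K$ vertices $u\in U$ have $a_u\le\theta$. By (I1), every other vertex of $U$ sends edges to all of $F_0$. Together with Proposition~\ref{prop:few}, applied to $T$ and to $T[\oU]$, this gives $|V'|=O(K)$. So $|W^+|=O(K^2)$, and the same holds for $W^-$.

If $z\in F_0$ then $a_z\le\theta$, and any in-neighbour of $z$ will do. If $z\in F_v$, take $w:=v$. Indeed, all out-neighbours $u$ of $v$ with $a_u<a_z$ lie in $F_v$, and at most $K$ vertices $u\in U$ have $a_u=a_z$.
\end{proof}

For each $z\in W^+$ fix such a vertex $w$, and call it the \emph{owner} of $z$. Note that no vertex owns more than $2L$ vertices.

Our random colouring depends on a set of edges of the paths in $\mathcal P$, called \emph{breaks}, and on a probability $p_P$ for each $P\in\mathcal P$. Deleting the breaks splits the paths into \emph{segments}. A \emph{piece} is a segment or a single vertex of $\oU$. We make the following choices independently.
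\begin{itemize}
\item Each $P\in\mathcal P$ is \emph{plain} with probability $p_P$, and \emph{striped} otherwise. We call this the \emph{kind} of $P$.
\item Each piece receives a uniformly random ordered pair $(i,j)$ of distinct colours in $[t]$.
\end{itemize}
If the piece is a segment of a striped path, its vertices are coloured $i,j,i,j,\dots$ in order. Otherwise all its vertices are coloured $i$. Conditional on the kinds, the pieces are coloured independently and each vertex has a uniformly random colour. The symmetry does not affect the distribution of the colouring.

Let $V_i$ be the set of vertices of colour $i$. Write $T_{ii}:=T[V_i]$, and $T_{ij}:=T[V_i,V_j]$ for $i\ne j$. In Claims~\ref{cl:conc}--\ref{cl:ends} we assume that the breaks and the probabilities are \emph{admissible}, meaning that
\begin{itemize}
\item[(A1)] each segment contains at most $K^{0.96}$ vertices of $W$,
\item[(A2)] $p_P\ge1/t$ for all but at most $K^{0.9}$ paths $P\in\mathcal P$.
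\end{itemize}
Call a matching in $T$ \emph{scattered} if for each $P\in\mathcal P$ at most three of its edges have both ends on $P$.

\begin{claim}\label{cl:conc}
Let $F\subseteq W\cup\oU$ with $|F|\le L$, and let $M$ be a scattered matching of at most $L$ edges in $T[W\cup\oU]$. Then it is very likely that for all $i\in[t]$,
\begin{itemize}
\item[(i)] $\big||F\cap V_i|-|F|/t\big|\le\eta K$,
\item[(ii)] at least $|M|/t^2-\eta K$ edges of $M$ lie in $T_{ii}$.
\end{itemize}
\end{claim}

\begin{proof}
Condition on the kinds. Recolouring a piece changes $|F\cap V_i|$ by at most the number of vertices of $F$ in that piece. By (A1), the squares of these numbers sum to at most $K^{0.96}L$. So (i) follows from McDiarmid's inequality.

In the same way, the number of edges of $M$ in $T_{ii}$ is very likely to be within $\eta K/2$ of its conditional expectation. This expectation is at least $\mu:=m_0/t^2+m_1/t$, where $m_0$ counts the edges of $M$ joining different pieces, and $m_1$ counts those with both ends in the same segment of a plain path. By (A2), $\mathbb E\mu\ge(|M|-3K^{0.9})/t^2$. Changing the kind of one path changes $\mu$ by at most $3$. So by McDiarmid's inequality it is very likely that $\mu\ge|M|/t^2-\eta K/2$. This proves (ii).
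\end{proof}

\begin{claim}\label{cl:deg}
The following statements are very likely to hold.
\begin{itemize}
\item[(i)] Every vertex $v$ has at least $K/t-\eta K$, and at least $\min\{d^+(v),L\}/(2t)$, out-neighbours of each colour.
\item[(ii)] If $y\in Y$ and $d^+(y)>23K$, then for all but at most $23K$ vertices $v$ the set $N^+(v)\cap N^-(y)$ contains at least $k$ vertices of each colour.
\end{itemize}
\end{claim}

\begin{proof}
Claim~\ref{cl:conc}(i), applied to $F_0$ and all the sets $F_v$, gives (i) for all $v\in V'\cup U$. (If $v\in U\setminus V'$ then $v\notin F_0$, so $|F_0|=L$.) Every other vertex lies in $\oU$ and has $s>L$ out-neighbours in $\oU$, and for each $s$ there are at most $2s+1$ such vertices. By Chernoff's inequality, the probability that (i) fails for one of them is at most $\sum_{s>L}(2s+1)te^{-s/(8t)}=e^{-\Omega(K)}$.

For (ii), fix $y\in Y$ with $d:=d^+(y)>23K$. All vertices outside $Y$ have out-degree at least $d$. Choose $v_0\in U\setminus Y$ with $\theta:=b_{v_0}$ as small as possible, and put
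\[
U_0:=\{u\in U:a_u\le\theta+2\},\qquad J:=\{u\in\oU:a_u\le\theta\}.
\]
Only the first five vertices of a path in $\mathcal P$ can lie in $U_0$, so $|U_0|\le5K$. By (I1) we have $N^+(v_0)\subseteq U_0\cup J$, so $|J|\ge d-5K>18K$.

Every $v\in\oU$ has at least $d-5K$ out-neighbours in $\oU$. Indeed, we may use (I1) and (I3) to see that $N^+(v)\cap U\subseteq U_0$ if $a_v\le\theta+1$, and that $J\subseteq N^+(v)$ otherwise.

For $v\in\oU$ let $G_v:=N^+(v)\cap N^-(y)\cap\oU$. We count the vertices $v\in\oU$ with $|G_v|\le s$, using Proposition~\ref{prop:few}. At most $2s+1$ of them lie in $N^-(y)$. Each of the others has out-degree at least $d-5K-s$ in $T[N^+(y)]$, and so has in-degree at most $5K+s-1$ there. Hence there are at most $10K+4s$ such vertices in all. As above, it is thus very likely that every $G_v$ with $|G_v|>2K$ contains at least $K/t\ge k$ vertices of each colour.

This deals with all but at most $18K$ vertices of $\oU$. Since $|J|>18K$, there is some $v\in J$ with $|G_v|>2K$. Every $u\in G_v$ has $b_u\le\theta+2$, so every vertex of $U\setminus U_0$ sends edges to all of $G_v$. This deals with all but at most $5K$ vertices of $U$.
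\end{proof}

A \emph{small cut} of $T_{ij}$ is a partition $(A,S,B)$ of $V_i\cup V_j$ such that $A,B\neq\emptyset$, $|S|<k$, and $T_{ij}$ has no edge from $A$ to $B$. In the next proof we describe a small cut approximately by a bounded number of vertices, in the spirit of Kleitman and Winston~\cite{KW}.

\begin{claim}\label{cl:ends}
It is very likely that every small cut $(A,S,B)$ of every $T_{ij}$ satisfies $Y\cap B=\emptyset$ and $X\cap A=\emptyset$.
\end{claim}

\begin{proof}
By the symmetry it suffices to consider $Y\cap B$. Let $\mathcal D$ be the family of all sets of at most $r$ vertices, each of out-degree at most $200t^2K$. By Proposition~\ref{prop:few}, $|\mathcal D|=K^{O(1)}$. For $D\in\mathcal D$ and $y\in Y$ put
\begin{gather*}
Q(D):=\bigcup_{v\in D}N^+(v),\qquad
R(D):=\{v\in Q(D):|N^+(v)\setminus Q(D)|\le\eta K\},\\
R(D,y):=R(D)\cap N^+(y).
\end{gather*}
Let $M(D,y)$ be a largest scattered matching of edges from $R(D,y)$ to $V\setminus Q(D)$. None of these objects depends on the colouring.

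Since $|Q(D)|\le L-K$, every vertex of $D\cup R(D)$ has out-degree at most $L$, and so all its out-neighbours lie in $W\cup\oU$. We may therefore assume that the conclusions of Claim~\ref{cl:conc} hold for all the sets $Q(D)$, $R(D)$, $R(D,y)$, $Q(D)\setminus R(D,y)$ and all the matchings $M(D,y)$. We also assume the conclusions of Claim~\ref{cl:deg}.

Suppose for a contradiction that $(A,S,B)$ is a small cut of $T_{ij}$ and that $y\in Y\cap B$. We may assume that $y\in V_i$. Put $d:=d^+(y)$, $A_i:=A\cap V_i$ and $A_j:=A\cap V_j$. Then $A_j\subseteq N^+(y)$. Moreover, the out-neighbours of colour $j$ of any vertex in $A_i$ lie in $A_j\cup S$, and the same holds with $i$ and $j$ exchanged. Since $A\ne\emptyset$, Claim~\ref{cl:deg}(i) and~\eqref{eq:tk} give
\begin{equation}\label{eq:Alarge}
|A_i|,|A_j|\ge K/t-\eta K-k>3\eta K.
\end{equation}

\medskip\noindent
STEP 1. \emph{We have $|A_i\cup S|,|A_j\cup S|\le100tK$, and every vertex of $A$ has out-degree at most $200t^2K$.}

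\smallskip
If $d\le23K$ then $|A_j|\le23K$. If $d>23K$ then $|A_i|\le23K$ by Claim~\ref{cl:deg}(ii), because $N^+(v)\cap N^-(y)\cap V_j\subseteq S$ for all $v\in A_i$. So one of $A_i,A_j$ has size at most $23K$. By Claim~\ref{cl:deg}(i), the vertices in the other have out-degree at most $2t\cdot24K$, so there are at most $96tK+1$ of them. This proves the first assertion. The second follows from another application of Claim~\ref{cl:deg}(i).

\medskip\noindent
STEP 2. \emph{There are $D_1,D_2\in\mathcal D$ with $D_1\subseteq A_j$ and $D_2\subseteq A_i$ such that each vertex of $A_j$ has at most $\eta K$ out-neighbours outside $Q(D_1)$, and each vertex of $A_i$ has at most $\eta K$ out-neighbours outside $Q(D_2)$.}

\smallskip
Start with $D_1=\emptyset$. As long as some vertex of $A_j$ has more than $\eta K$ out-neighbours outside $Q(D_1)$, add it to $D_1$. If we reached $|D_1|=r$, we would have $|Q(D_1)|>200t^2K$, and so $|Q(D_1)\cap V_i|>100tK$. This is impossible since $Q(D_1)\cap V_i\subseteq A_i\cup S$. So the process stops with a suitable set. We find $D_2$ in the same way.

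\smallskip
Put $Q_1:=Q(D_1)$, $R_1:=R(D_1,y)$, $Q_2:=Q(D_2)$ and $R_2:=R(D_2)$. Then $A_j\cap Q_1\subseteq R_1$ and $A_i\cap Q_2\subseteq R_2$. So Proposition~\ref{prop:few}, applied to $T-Q_1$ and $T-Q_2$, gives
\begin{equation}\label{eq:AR}
|A_j\setminus R_1|,\ |A_i\setminus R_2|\le 2\eta K+1\le3\eta K.
\end{equation}
By~\eqref{eq:Alarge}, both $R_1$ and $R_2$ are nonempty. Write $|Q_1\setminus R_1|=\beta_1K$ and $|Q_2\setminus R_2|=\beta_2K$. As $|R_1|\le d$, Lemma~\ref{lem:count} applies to $R_1\subseteq Q_1$ with $\sigma=\beta_1$. It gives $\beta_1+\eta\ge\sqrt2-1$, and so
\begin{equation}\label{eq:beta}
\beta_1\ge0.41.
\end{equation}

\medskip\noindent
STEP 3. \emph{The case $i\ne j$ is impossible.}

\smallskip
Since $Q_1\cap V_i\subseteq A_i\cup S$, Claim~\ref{cl:conc}(i) and~\eqref{eq:AR} give
\[
|Q_1|/t-\eta K\le|A_i|+|S\cap V_i|\le |R_2|/t+4\eta K+|S\cap V_i|.
\]
The same argument applies to $Q_2$. Thus
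\[
|Q_1|\le|R_2|+t|S\cap V_i|+5t\eta K\qquad\text{and}\qquad
|Q_2|\le|R_1|+t|S\cap V_j|+5t\eta K.
\]
Adding these and using~\eqref{eq:tk}, we get $\beta_1+\beta_2\le2/3+10t\eta\le0.67$. The second inequality also gives $|Q_2|\le d+0.67K$. So Lemma~\ref{lem:count} applies to $R_2\subseteq Q_2$ with $\sigma=0.67$, and yields $\beta_2\ge0.27$. Hence $\beta_1\le0.4$, contradicting~\eqref{eq:beta}.

\medskip\noindent
STEP 4. \emph{The case $i=j$ is impossible.}

\smallskip
Write $Q,R,\beta$ for $Q_1,R_1,\beta_1$. We have $Q\cap V_i\subseteq A\cup S$ and $A\cap Q\subseteq R$, so
\begin{equation}\label{eq:QRS}
(Q\setminus R)\cap V_i\subseteq S.
\end{equation}
Hence $(\beta/t-\eta)K\le k$, and so $\beta\le0.67$. Lemma~\ref{lem:count} now gives $|R|\ge2(1-\beta-\eta)K\ge(1-\beta)K$. Since $y$ has at least $K$ in-neighbours, none of which lies in $R$, we also have $|V\setminus Q|\ge(1-\beta)K$.

It follows that there is a matching of at least $(1-\beta)K$ edges from $R$ to $V\setminus Q$. Otherwise, by K\H{o}nig's theorem, fewer than $(1-\beta)K$ vertices would cover all edges from $R$ to $V\setminus Q$. Deleting these vertices and $Q\setminus R$ would then contradict the strong $K$-connectivity of $T$.

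We next make this matching scattered. If $R\cap U=\emptyset$ there is nothing to do. Otherwise choose $v\in R\cap U$ with $a_v$ as large as possible, and remove the at most $\eta K$ matching edges whose heads lie in $N^+(v)$. Let $uu'$ be a remaining edge with both ends on some $P\in\mathcal P$, and let $x$ be the last vertex of $P$ with $a_x\le a_v$. Since $u$ does not come later than $x$ on $P$, we have $a_{u'}\le b_u\le b_x$. Since $u'v$ is an edge, we have $b_{u'}\ge a_v\ge a_x$. So $u'$ is $x$, or the predecessor or successor of $x$ on $P$. Thus the remaining matching is scattered, and $|M(D_1,y)|\ge(1-\beta-\eta)K$.

An edge of $M(D_1,y)$ which lies in $T_{ii}$ has its tail in $A\cup S$. So either its tail lies in $S$, or its head lies in $S\cup(A\setminus Q)$. These edges avoid $Q\setminus R$. Therefore Claim~\ref{cl:conc}, \eqref{eq:AR} and~\eqref{eq:QRS} give
\[
\frac{|S|}{K}\ge\Big(\frac{\beta}{t}-\eta\Big)+\Big(\frac{1-\beta-\eta}{t^2}-\eta\Big)-3\eta
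\ge\frac{1+\beta(t-1)}{t^2}-6\eta\ge\frac{1+0.4(t-1)}{t^2},
\]
where we used~\eqref{eq:beta} in the last step. On the other hand,
\[
\frac{|S|}K<\frac{2}{t(t+1)}=\frac{1}{t^2}\Big(1+\frac{t-1}{t+1}\Big)\le\frac{1+(t-1)/3}{t^2}.
\]
This contradiction proves the claim.
\end{proof}

For $P\in\mathcal P$ and a time $\tau$, the \emph{window} $P(\tau)$ is the subpath of $P$ formed by all vertices within distance two, along $P$, of a vertex $v\in V(P)$ with $\tau\in[a_v,b_v]$. It has between two and six vertices. As $\tau$ increases, both its ends move forwards along $P$, and windows at consecutive times intersect. A vertex of $P$ is \emph{before} $\tau$ if it precedes $P(\tau)$ on $P$, and \emph{after} $\tau$ if it follows $P(\tau)$.

A \emph{bridge over $\tau$} is a path $uwz$ in $T$ such that $u$ is before $\tau$ and $z$ is after $\tau$. It is an \emph{$(i,j)$-bridge} if $u,z\in V_i$, $w\in V_j$, and $w$ lies on a striped path (if $i=j$) or on a plain path (if $i\neq j$). Let $m_{ij}(\tau)$ be the maximum number of disjoint $(i,j)$-bridges over $\tau$. Let $n_{ij}(\tau)$ be the number of windows $P(\tau)$ which contain no break and are paths in $T_{ij}$.

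\begin{claim}\label{cl:suff}
Suppose that the conclusions of Claims~\ref{cl:deg} and~\ref{cl:ends} hold, and that
\begin{equation}\label{eq:goal}
n_{ij}(\tau)+m_{ij}(\tau)\ge k\qquad\text{for all $i,j\in[t]$ and all times $\tau$.}
\end{equation}
Then the partition $V_1,\dots,V_t$ is $k$-good.
\end{claim}

\begin{proof}
By Claim~\ref{cl:deg}(i), each class has more than $k$ vertices. So it suffices to rule out a small cut $(A,S,B)$ of some $T_{ij}$. If $A\cap U=\emptyset$, put $\tau:=0$. Otherwise choose $v\in A\cap U$ with $\tau:=a_v$ as large as possible; exchanging $i$ and $j$ if necessary, we may assume that $v\in V_j$. In both cases, no $u\in U$ with $a_u>\tau$ lies in $A$. Moreover, no $u\in V_i$ with $b_u<\tau$ lies in $B$, since $vu$ would be an edge of $T_{ij}$.

Consider a window counted by $n_{ij}(\tau)$. Its last vertex $z$ lies in $X$ or has $a_z>\tau$, so $z\notin A$. Either its first vertex lies in $Y$, or one of its first two vertices is a vertex $u\in V_i$ with $b_u<\tau$. So the window contains a path of $T_{ij}$ from a vertex outside $B$ to a vertex outside $A$, and hence it meets $S$. For the same reason, every $(i,j)$-bridge over $\tau$ meets $S$.

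The ends of such a bridge lie in no window at time $\tau$, and its middle vertex lies on a path of the wrong kind to contribute to $n_{ij}(\tau)$. So the bridges are disjoint from the counted windows. Thus $|S|\ge n_{ij}(\tau)+m_{ij}(\tau)\ge k$, a contradiction.
\end{proof}

We now prepare the choice of the breaks. The \emph{span} of an edge $e$ of $P\in\mathcal P$ is the interval of all times $\tau$ for which $P(\tau)$ contains $e$. Put $h:=\lceil K^{0.95}\rceil$. On each $P\in\mathcal P$, list in order the edges whose tails lie in $W$, and group them into consecutive \emph{blocks} of $h$ edges, leaving fewer than $h$ edges over. The \emph{range} of a block is the union of the spans of all edges of $P$ from the first edge of the block to the last; it is an interval. Since a window has at most five edges, each block contains at least $h/5$ edges with pairwise disjoint spans, and each time lies in the ranges of at most two blocks of $P$.

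\begin{claim}\label{cl:reps}
We can choose one edge from each block so that every time lies in the spans of at most $K^{0.53}$ chosen edges.
\end{claim}

\begin{proof}
Choose the edges independently and uniformly at random. For a fixed time $\tau$, the number of chosen edges whose spans contain $\tau$ has mean at most $5K/h$, and depends on the choices in at most $2K$ blocks. By McDiarmid's inequality it is very likely to be at most $K^{0.53}$. It suffices to check this at the left endpoints of the spans of the $O(K^2)$ edges in blocks.
\end{proof}

\begin{claim}\label{cl:windows}
Suppose that all breaks lie in blocks, that every time lies in the spans of at most $K^{0.53}$ breaks, and that $\sum_{P\in\mathcal P}p_P=2K/(t+1)+O(1)$. Then it is very likely that
\[
n_{ij}(\tau)\ge \frac{2K}{t(t+1)}-K^{0.55}\qquad\text{for all $i,j\in[t]$ and all times $\tau$.}
\]
\end{claim}

\begin{proof}
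A window $P(\tau)$ with no break is a path in $T_{ij}$ with probability $p_P/t$ if $i=j$, and with probability $(1-p_P)/\binom t2$ if $i\ne j$. So $\mathbb En_{ij}(\tau)\ge 2K/(t(t+1))-O(K^{0.53})$. These events are independent for different $P$, so by McDiarmid's inequality the bound is very likely for each fixed $\tau$.

The random variable $n_{ij}(\tau)$ is determined by which windows contain a break and by which segments contain the other windows. As $\tau$ increases, these data change only when $\tau$ enters or leaves the span of a break. So there are only $O(K^2)$ different random variables to consider.
\end{proof}

\emph{For the rest of this section let $t=2$ and $K=3k+1$.} For $\lambda\in\{K^{1.6},K^{1.7}\}$, let $Z^+(\lambda)$ be the set of all times $\tau$ such that at least $\lambda$ vertices of $W^+$ are before $\tau$ and at least $\lambda$ vertices of $W^+$ are after $\tau$. Define $Z^-(\lambda)$ in the same way using $W^-$. These four sets are (possibly empty) intervals. Put
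\[
Z(\lambda):=Z^+(\lambda)\cup Z^-(\lambda),\qquad Z_1:=Z(K^{1.6}),\qquad Z_2:=Z(K^{1.7}).
\]
We will use that
\begin{equation}\label{eq:blocks}
\text{at most $5\lambda/h$ blocks have a range disjoint from $Z(\lambda)$.}
\end{equation}
To see this, consider those $v\in W^+$ for which fewer than $\lambda$ vertices of $W^+$ are before the time $a_v$. If $\tau$ is the largest of these times, then none of these vertices $v$ is after $\tau$. So there are at most $\lambda+6K$ of them. The same bound holds with `after' in place of `before', and for $W^-$. Hence at most $4\lambda+24K\le5\lambda$ vertices $v\in W$ have $a_v\notin Z(\lambda)$. The span of an edge with tail $v$ contains $a_v$, and so~\eqref{eq:blocks} follows.

Discard every block whose range contains an endpoint of one of the four intervals $Z^\pm(\lambda)$. This affects at most $16$ blocks on each path. The range of any remaining block is either contained in $Z_1$ or disjoint from it, and likewise for $Z_2$. We choose one break in each remaining block. If its range lies in $Z_2$, we use the edge given by Claim~\ref{cl:reps}. By~\eqref{eq:blocks} there are at most $5K^{0.75}\le h/5$ other remaining blocks. In these we use Proposition~\ref{prop:disjoint} to choose breaks with pairwise disjoint spans.

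Let $\mathcal H$ be the set of paths in $\mathcal P$ which contain a break whose span is not contained in $Z_1$. Then
\begin{itemize}
\item[(B1)] every time lies in the spans of at most $K^{0.53}$ breaks,
\item[(B2)] every time outside $Z_2$ lies in the span of at most one break,
\item[(B3)] $|\mathcal H|\le5K^{0.65}$, by~\eqref{eq:blocks}.
\end{itemize}
Put $p_P:=0$ for $P\in\mathcal H$, and $p_P:=p:=2k/(K-|\mathcal H|)$ for $P\notin\mathcal H$. Then $1/2\le p\le3/4$ and $\sum_Pp_P=2k$. A segment contains at most $16$ whole blocks, so it has at most $19h+1\le K^{0.96}$ vertices of $W$. Thus our choices are admissible and satisfy the hypotheses of Claim~\ref{cl:windows}.

\begin{claim}\label{cl:bridges}
It is very likely that $m_{11}(\tau),m_{22}(\tau)\ge K^{0.55}$ for all $\tau\in Z_1$, and that $m_{12}(\tau),m_{21}(\tau)\ge K^{0.55}$ for all $\tau\in Z_2$.
\end{claim}

\begin{proof}
By the symmetry, it suffices to consider the times in a nonempty interval $Z^+(\lambda)=[\tau_1,\tau_2]$. Let $W_1$ be the set of vertices of $W^+$ before $\tau_1$, and $W_2$ the set of those after $\tau_2$. So $|W_1|,|W_2|\ge\lambda$.

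Let $w$ be the owner of some $z\in W_2$. By Claim~\ref{cl:owner}, all but at most $2L+1$ vertices $u\in W_1$ are in-neighbours of $w$. For each such $u$, the path $uwz$ is a bridge over every time in $[\tau_1,\tau_2]$. Moreover,
\[
a_w\le b_u<\tau_1\le\tau_2<a_z\le b_w.
\]
So $w\in U$ by (I3), and each path in $\mathcal P$ contains at most one owner of vertices in $W_2$. Also, $z$ does not lie on the same path as $w$: otherwise $z$ would come no later than the successor of $w$, and so would not be after $\tau_2$.

Put $q:=\lfloor\lambda/(20L)\rfloor$. We greedily choose $q$ such bridges whose $3q$ vertices lie in distinct pieces. Suppose that fewer than $q$ have been chosen, and call a piece \emph{used} if it meets one of them. The used pieces contain at most $3qK^{0.96}=o(\lambda)$ vertices of $W$. They also contain at most $3q$ owners of vertices in $W_2$, and these own at most $6qL\le0.3\lambda$ vertices in total. So there is some $z\in W_2$ such that neither $z$ nor its owner $w$ lies in a used piece. As only $o(\lambda)$ vertices of $W_1$ are excluded, $w$ has an in-neighbour $u\in W_1$ outside the used pieces and the pieces of $w$ and $z$. We add the bridge $uwz$.

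Conditional on the kinds, the colours of these $3q$ vertices are independent and uniform. Furthermore, the middle vertices lie on distinct paths of $\mathcal P$. So for fixed $i,j$, the $q$ bridges become $(i,j)$-bridges independently of each other. If $i=j$, each does so with probability at least $(1-p)/8\ge1/32$, and for $\lambda=K^{1.6}$ we have $q=\Omega(K^{0.6})$. If $i\ne j$, all but at most $|\mathcal H|$ of them do so with probability $p/8\ge1/16$, and for $\lambda=K^{1.7}$ we have $q-|\mathcal H|=\Omega(K^{0.7})$ by (B3). The claim now follows from Chernoff's inequality.
\end{proof}

\begin{claim}\label{cl:exact}
With probability at least $(K+1)^{-16}$, exactly $2k$ paths are plain and $n_{11}(\tau)=n_{22}(\tau)=k$ for all times $\tau\notin Z_1$.
\end{claim}

\begin{proof}
The number of plain paths is binomially distributed with integer mean $2k$. So $2k$ is its most likely value, and has probability at least $1/(K+1)$. Condition on any set of $2k$ plain paths. None of them lies in $\mathcal H$.

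The times outside $Z_1$ form intervals $C_1,\dots,C_\ell$ with $\ell\le3$. If $P$ is plain and $s\in[\ell]$, then no window $P(\tau)$ with $\tau\in C_s$ contains a break, so all these windows lie in a single segment $P^s$. Divide the plain paths into at most five groups according to which of $P^1,\dots,P^\ell$ coincide. For each group $\mathcal G$ choose $k_{\mathcal G}\in\{\lfloor|\mathcal G|/2\rfloor,\lceil|\mathcal G|/2\rceil\}$ so that $\sum_{\mathcal G}k_{\mathcal G}=k$.

For each $\mathcal G$ and $s$, the event that exactly $k_{\mathcal G}$ of the segments $P^s$ with $P\in\mathcal G$ have colour $1$ has probability at least $1/(K+1)$. There are at most $15$ such events. After repetitions are removed, they concern disjoint sets of segments, and so are independent. If they all hold, then $n_{11}(\tau)=n_{22}(\tau)=k$ for all $\tau\notin Z_1$.
\end{proof}

A very likely event fails with probability less than $(K+1)^{-16}$. So there is a colouring which satisfies the conclusions of Claims~\ref{cl:deg}, \ref{cl:ends}, \ref{cl:windows}, \ref{cl:bridges} and~\ref{cl:exact}. We check~\eqref{eq:goal} for this colouring.
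\begin{itemize}
\item If $i=j$ and $\tau\in Z_1$, or if $i\ne j$ and $\tau\in Z_2$, then $n_{ij}(\tau)+m_{ij}(\tau)\ge K/3\ge k$ by Claims~\ref{cl:windows} and~\ref{cl:bridges}.
\item If $i=j$ and $\tau\notin Z_1$, then $n_{ij}(\tau)=k$ by Claim~\ref{cl:exact}.
\item If $i\ne j$ and $\tau\notin Z_2$, then by (B2) at most one of the $k+1$ striped paths has a break in its window. So $n_{ij}(\tau)\ge k$.
\end{itemize}
By Claim~\ref{cl:suff}, the partition $V_1,V_2$ is $k$-good. This proves Theorem~\ref{thm:main}.\qed

\section{The lower bound and partitions into more classes}\label{sec:rest}

We will use that in a $k$-good partition, every vertex has at least $k$ out-neighbours and at least $k$ in-neighbours in each class.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $K:=\binom{t+1}2k$. Let $A$ and $B$ be disjoint sets, each spanning a copy of the tournament on $\mathbb Z_{2K+1}$ in which $x$ sends edges to $x+1,\dots,x+K$. This tournament is strongly $K$-connected. Choose $v_0\in A$ and $v_{4K}\in B$, and add new vertices $w,w',v_1,\dots,v_{4K-1}$. Consider the order
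\[
A,\ w,\ v_1,\ \dots,\ v_{4K-1},\ w',\ B.
\]
To obtain $T$, direct all edges not inside $A$ or $B$ backwards in this order, except for the following:
\begin{itemize}
\item a matching $M$ of $K-2$ edges from $A\setminus\{v_0\}$ to $B\setminus\{v_{4K}\}$;
\item the edges of the path $v_0v_1\dots v_{4K}$;
\item all edges from $A$ to $w$, the edge $ww'$, and all edges from $w'$ to $B$;
\item the edges $wv_2,wv_4,\dots,wv_{2K}$ and the edges $v_{2K+1}w',v_{2K+3}w',\dots,v_{4K-1}w'$.
\end{itemize}
There are $K$ disjoint paths from $A$ to $B$, and $K$ disjoint edges from $B$ to $A$. So after deleting fewer than $K$ vertices, the rest of $A\cup B$ lies in one strong component. Each of $v_1,\dots,v_{4K-1}$ has at least $K$ in-neighbours and $K$ out-neighbours in $A\cup B$, and each of $w,w'$ has at least $K$ in-neighbours and $K$ out-neighbours outside $\{w,w'\}$. Hence $T$ is strongly $K$-connected.

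Suppose that $T$ has a $k$-good partition into $t$ classes, and view it as a colouring. The \emph{type} of an edge is the set of colours of its ends, so there are $\binom{t+1}2$ types. For $s\in[4K-1]$, let $E_s$ be the set of edges leaving $A\cup\{w,v_1,\dots,v_s\}$. Some vertex has all its out-neighbours in $A\cup\{w\}$, and some vertex has all its in-neighbours in $B\cup\{w'\}$. So both sets contain at least $k$ vertices of each colour. By K\H{o}nig's theorem, it follows that
\begin{equation}\label{eq:types}
\text{for each type, $E_s$ contains a matching of $k$ edges of that type.}
\end{equation}
The set $E_{2K}=M\cup\{ww',v_{2K}v_{2K+1}\}$ has exactly $K$ edges, so it has exactly $k$ of each type. Let $\gamma$ be the type of $v_{2K}v_{2K+1}$.

Since $N^+(w)=\{w',v_2,v_4,\dots,v_{2K}\}$ and $k\ge2$, the vertices $v_2,v_4,\dots,v_{2K}$ do not all have the same colour. So there is some $s\in[2,2K-1]$ for which $v_sv_{s+1}$ does not have type $\gamma$. Take the largest such $s$. The set $E_s$ consists of $M$, the edge $v_sv_{s+1}$, and some edges with tail $w$. By~\eqref{eq:types}, $M$ has at least $k-1$ edges of type $\gamma$. It therefore has exactly $k-1$, and $ww'$ does not have type $\gamma$. By~\eqref{eq:types} again, some edge $wv_{s'}$ with $s'$ even and $s<s'\le2K$ has type $\gamma$. By the choice of $s$, the vertices $v_{s'}$ and $v_{2K}$ have the same colour. Hence $wv_{2K}$ has type $\gamma$.

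The same argument, applied to the in-neighbours of $w'$ and the smallest $s>2K$ for which $v_sv_{s+1}$ does not have type $\gamma$, shows that $v_{2K+1}w'$ has type $\gamma$. So all three edges of the path $wv_{2K}v_{2K+1}w'$ have type $\gamma$. Then $w$ has the colour of $v_{2K+1}$, and $w'$ has the colour of $v_{2K}$. Thus $ww'$ has type $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We use the setting of Section~\ref{sec:main} with $K:=\binom{t+1}2k+\lfloor k^{2/3}\rfloor$. Let the breaks be the edges given by Claim~\ref{cl:reps}, and let $p_P:=2/(t+1)$ for all $P\in\mathcal P$. Each segment has at most $3h$ vertices of $W$, so these choices are admissible. Hence there is a colouring which satisfies the conclusions of Claims~\ref{cl:deg}, \ref{cl:ends} and~\ref{cl:windows}. Since $K^{0.55}=o(k^{2/3})$, it has $n_{ij}(\tau)\ge k$ for all $i$, $j$ and $\tau$. By Claim~\ref{cl:suff}, the colour classes form a $k$-good partition.
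\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sizes}]
Put $t':=t+\lceil1/\varepsilon\rceil$. Since $f_{t'}$ is non-decreasing, Theorem~\ref{thm:many} gives an integer $C$ such that $f_{t'}(k)\le Ck$ for all $k$. Take a $k$-good partition of $T$ into $t'$ classes, and let $V_1,\dots,V_t$ be the $t$ smallest. Each has size at most $n/(t'-t+1)\le\varepsilon n$. So we can distribute the other vertices among them in such a way that $|V_i|=n_i$ for all $i$. Each added vertex has at least $k$ in-neighbours and $k$ out-neighbours in each of the original classes. Adding a vertex with $k$ in-neighbours and $k$ out-neighbours to a strongly $k$-connected digraph preserves strong $k$-connectivity, so the resulting partition is $k$-good.
\end{proof}

\end{document}
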